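# Milner's Fixed-Point Rule Suffices for the Simulation Semantics of Regular Expressions, but Not for Failure Semantics

Claude

*Autonomous unpublished manuscript*

*Abstract*—Language equivalence and bisimilarity of regular expressions can both be axiomatized by finitely many equations and one rule, which says that a guarded linear equation in one unknown has a unique solution. We investigate this rule for the semantics of the linear time–branching time spectrum, and find that it separates the simulation semantics from the decorated-trace semantics.

Milner's proof system with one further axiom is complete for similarity, for ready similarity, and, with a side condition, for every level of nested similarity. For similarity we also give a finite Horn axiomatization without side conditions, a goal pursued since work of Takai and Furusawa in 2006.

In contrast, no finite set of sound axiom schemes makes the rule complete for failures, readiness, failure traces, ready traces, or possible futures. This remains so if all sound schemes with boundedly many stars are admitted, together with unique solvability of guarded linear systems in boundedly many unknowns. The reason is that the loops of a regular expression have a single exit, whereas determinization creates cycles with many exits.

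## 1. Introduction

Milner [1] (1984) read regular expressions as processes, and called them 'star expressions' in this role. He adapted Salomaa's proof system [2] from language equivalence to bisimilarity. The only non-equational ingredient of his system is the rule RSP\*, which infers $z=h^*k$ from $z=hz+k$ if $h$ cannot terminate immediately. Grabmayer [3] proved the system complete, extending work with Fokkink [4].

Bisimilarity is the finest semantics in van Glabbeek's spectrum [5]. Two main families lie below it. The *simulation semantics* include similarity, ready similarity, and nested similarity. The *decorated-trace semantics* include failures, readiness, failure traces, ready traces, and possible futures. Aceto, Fokkink, and Ingólfsdóttir [6] showed that, in the presence of iteration, no semantics between ready simulation and completed traces has a finite equational axiomatization. This leaves open what conditional rules can achieve.

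**(M)** For which of these semantics does Milner's rule, together with suitable axioms, yield a complete proof system?

**(H)** Does similarity of star expressions have a finite Horn axiomatization, as language equivalence does by Kozen's theorem [7]?

**Earlier work.** Complete systems for simulation [8] and traces [9] are known for calculi with a general recursion operator. There every finite process graph is denoted by a term, which is not so for star expressions. We know of no previous answer to **(M)** for any of the eight semantics named above.

Concerning **(H)**, Takai and Furusawa [10] announced that a finite Horn theory, now called weak Kleene algebra, is complete for monodic tree languages. Cohen [11] reports errors in their proof, and shows that their claim would settle **(H)**. Completeness theorems for variants of simulation were later obtained by assuming continuity [12], or by adding a meet operation [13].

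**Loops with a single exit.** Our starting point is an idea of Grabmayer [14]. He refines the process graph of a star expression by empty steps that lead to 'substates', so that every iteration becomes a loop that is left through one vertex only. He then uses this structure to exhibit an expression whose bisimulation collapse is not the graph of any expression.

We use this idea in two ways. For simulation semantics we do not minimize at all. We attach proof obligations to the substates instead, and the single exit lets one application of RSP\* handle each loop. For decorated traces the natural normal form arises by determinization. We construct an expression whose determinization destroys the single-exit property, and show that this obstructs *every* derivation.

**Our contribution.** We prove three statements.

**(Sim)** Milner's system with one further axiom is complete for every constrained similarity, in particular for plain, ready, and nested similarity. (See Thm. 3.6 and Cor. 3.7.)

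**(Horn)** Weak Kleene algebra with one further Horn rule is complete for similarity. (See Thm. 4.4.)

**(Dec)** For each of the five decorated-trace semantics and every $n$, all sound axiom schemes with at most $n$ stars per side, together with unique solvability in $n$ unknowns, form an incomplete system. (See Thm. 5.11.)

Like the arguments of Conway [15] and of [6], our counterexamples use cycles of prime length.

**Overview.** Sect. 2 fixes the semantics and the proof systems. We prove **(Sim)** in Sect. 3, **(Horn)** in Sect. 4, and **(Dec)** in Sect. 5. Sect. 6 describes what remains open.

## 2. Star expressions, semantics, and proof systems

**Definition 2.1.** Let $A$ be an infinite set of *actions*. *Star expressions* are given by
$$e,f ::= 0 \mid 1 \mid a \mid e+f \mid e\cdot f \mid e^* \qquad (a\in A).$$
Termination $e{\downarrow}$ and transitions $e\xrightarrow{a}e'$ are the least relations such that:

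- $1{\downarrow}$, $\;e^*{\downarrow}$, and $a\xrightarrow{a}1$.
- $e+f$ inherits the termination and the transitions of $e$ and of $f$.
- If $e\xrightarrow{a}e'$, then $ef\xrightarrow{a}e'f$ and $e^*\xrightarrow{a}e'e^*$.
- If $e{\downarrow}$, then $ef$ inherits the termination and the transitions of $f$.

We call $e$ *guarded* if $e{\downarrow}$ fails. The *derivatives* of $e$ are the expressions reachable from $e$, including $e$. They form a finite graph [16], the *chart* of $e$. The *summands* of $e$ are the expressions $a\cdot e'$ with $e\xrightarrow{a}e'$, and $1$ if $e{\downarrow}$.

**Definition 2.2.** Milner's system $\mathsf{Mil}$ extends equational logic. Its equations say that $+$ is associative, commutative, and idempotent with unit $0$, that $\cdot$ is associative with unit $1$, and that
$$0x=0,\qquad (x+y)z=xz+yz,\qquad x^*=1+xx^*,\qquad x^*=(1+x)^*.$$
Its rule RSP\* infers $z=h^*k$ from $z=hz+k$ for guarded $h$. The system is sound for bisimilarity [1]. We write $e\le f$ for $e+f=f$.

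**Lemma 2.3.** *By the equations of $\mathsf{Mil}$, every expression is provably equal (i) to the sum of its summands, and (ii) to an expression in which all bodies of stars are guarded.*

*Proof.* Let $[e]$ be $1$ if $e{\downarrow}$, and $0$ otherwise. Part (i) is a structural induction. For a star, $h=[h]+\sum a_ih_i$ gives $h^*=(\sum a_ih_i)^*=1+\sum a_i(h_ih^*)$.

For (ii) we define a guarded $e^-$ with guarded star bodies such that $e=[e]+e^-$ is provable. Put $0^-=1^-=0$, $\;a^-=a$, $\;(e+f)^-=e^-+f^-$, $\;(ef)^-=e^-([f]+f^-)+[e]f^-$, and $(e^*)^-=e^-(e^-)^*$. □

**Definition 2.4.** An *axiom scheme* is an equation between star expressions over variables. Each variable has a *range*, which is a set of star expressions that is closed under relabeling occurrences of actions. Examples of ranges are all expressions, the guarded ones, the 1-free ones, and $A$. A scheme is *sound* for an equivalence if all of its instances belong to that equivalence.

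The rule $\mathrm{USP}_n$ infers $e_1=f_1$ from the premises
$$e_i=\sum_{j=1}^n h_{ij}e_j+k_i,\qquad f_i=\sum_{j=1}^n h_{ij}f_j+k_i\qquad(1\le i\le n),$$
provided that all $h_{ij}$ are guarded. Over the equations of $\mathsf{Mil}$, the rule $\mathrm{USP}_1$ is equivalent to RSP\*.

**Definition 2.5.** We treat termination as a transition with a special label $\checkmark$ to a vertex without transitions, and then use the definitions of [5].

The *ready set* $I(e)$ consists of the labels of the transitions from $e$. A *trace* is the label of a path, and $w$ is a *terminating trace* if $w\checkmark$ is a trace. If a path labeled $w$ leads from $e$ to $e'$, then $(w,B)$ is a *failure* of $e$ for every set $B$ disjoint from $I(e')$. Moreover $w$, paired with the trace set of $e'$, is a *possible future* of $e$. A *ready trace* lists the labels and the ready sets along a path.

We write $\simeq_F$ for equality of failures. Equality of ready traces implies readiness equivalence and failure-trace equivalence, and all five decorated-trace equivalences imply $\simeq_F$ [5].

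**Lemma 2.6.** *The relation $\simeq_F$ is a congruence that is closed under injective renaming of actions, and under every rule $\mathrm{USP}_n$.*

*Proof.* Renamings and sums are immediate, and terminating traces compose as languages do. For $w\in A^*$, the pair $(w,B)$ is a failure of $ef$ exactly if one of the following holds:

1. $(w,B\cup\{\checkmark\})$ is a failure of $e$.
2. $(w,B\setminus\{\checkmark\})$ is a failure of $e$, and $B\cap I(f)=\varnothing$.
3. $w=w_1w_2$ with $w_2$ nonempty, $w_1$ a terminating trace of $e$, and $(w_2,B)$ a failure of $f$.

We have $I(e^*)=I(e)\cup\{\checkmark\}$. For nonempty $w$, the pair $(w,B)$ is a failure of $e^*$ exactly if $w=w_1w_2$, where $w_1$ is a terminating trace of $e^*$, and $w_2$ is nonempty and satisfies 1 or 2 with $f=e^*$. So $\simeq_F$ is a congruence.

If $h$ is guarded, the failures and terminating traces of $hz$ on words of length $m$ depend only on those of $z$ on shorter words. Closure under $\mathrm{USP}_n$ follows by induction on $m$. □

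## 3. Completeness for simulation semantics

We treat the simulation semantics together, using the constrained simulations of de Frutos Escrig and Gregorio Rodríguez [17]. The axiom (N) below is a version of their law for finite processes.

**Definition 3.1.** A *constraint* is a congruence $N$ on star expressions that contains bisimilarity and is closed under RSP\*. A *simulation* is a relation $R$ such that, whenever $e\,R\,f$, termination of $e$ implies termination of $f$, and for every $e\xrightarrow{a}e'$ there is $f\xrightarrow{a}f'$ with $e'\,R\,f'$.

We write $\preceq_N$ for the largest simulation contained in $N$, and $e\simeq_N f$ if $e\preceq_N f\preceq_N e$. The system $\mathsf{Mil}_N$ extends $\mathsf{Mil}$ by
$$xy\le x(y+z)\qquad\text{provided that } y\;N\;(y+z).\tag{N}$$
Thus $y\le y'$ yields $xy\le xy'$ whenever $y\,N\,y'$.

**Example 3.2.** The universal relation yields *similarity*, whose preorder we write as $\preceq$. Equality of ready sets yields *ready similarity*. Taking $n$-nested similarity as the constraint yields $(n{+}1)$-*nested similarity*, where 1-nested similarity is similarity. The next lemma shows that this iteration is legitimate.

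**Lemma 3.3.** *Let $N$ be a constraint.*

*(i) $\preceq_N$ is a precongruence that contains bisimilarity, and $u\preceq_N v$ implies $u+v\simeq_N v$.*

*(ii) If $h$ is guarded, $z\,N\,z'$, $\;z\preceq_N hz+k$, and $hz'+k\preceq_N z'$, then $z\preceq_N z'$.*

*(iii) $\mathsf{Mil}_N$ is sound for $\simeq_N$, and $\simeq_N$ is a constraint.*

*Proof.* (i) Add to $\preceq_N$ the pairs $(e+f,e'+f')$, $(ef,e'f')$, $(e^*,e'^*)$, and $(fe^*,f'e'^*)$, for all $e\preceq_N e'$ and $f\preceq_N f'$. The result is a simulation within $N$. If $u\preceq_N v$, then $u+v\preceq_N v+v\preceq_N v$. Hence $v\,N\,(u+v)$, and this pair together with the identity is a simulation.

(ii) Let $R$ consist of $\preceq_N$ and all pairs $(u,v)$ with $u\preceq_N qz$ and $qz'\preceq_N v$ for some $q$. Then $R\subseteq N$, and $q=1$ shows $z\,R\,z'$.

Consider such a pair and a transition $u\xrightarrow{a}u'$. It is matched by a transition of $qz$. If that comes from $q\xrightarrow{a}q'$, then $v$ has an $a$-successor above $q'z'$. Otherwise $q{\downarrow}$ and the transition comes from $z$. As $h$ is guarded, we then have $u'\preceq_N h'z$ with $h\xrightarrow{a}h'$, or $u'\preceq_N k'$ with $k\xrightarrow{a}k'$. Accordingly $z'$, and hence $v$, has an $a$-successor above $h'z'$ or above $k'$. Finally, $u{\downarrow}$ implies $q{\downarrow}$ and $k{\downarrow}$, and therefore $v{\downarrow}$. So $R$ is a simulation.

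(iii) If $y\,N\,(y+z)$, then $y\preceq_N y+z$, so (N) is sound by (i). If $z\simeq_N hz+k$ with $h$ guarded, then $z\,N\,h^*k$, and (ii) applies in both directions. □

For the rest of this section and the next, we fix an expression $e$. By $\vdash$ we denote derivability in a system that is sound for $\simeq_N$ and contains (N) and the equations of $\mathsf{Mil}$.

**Definition 3.4.** Let $\mathcal S$ be the finite set of summands of derivatives of $e$. The summand $1$ is *matched in* $k$ if $k{\downarrow}$. A summand $aq$ is *matched in* $k$ if $k\xrightarrow{a}k'$ for some $k'$ with $q\preceq_N k'$. The *saturation* of $k$ is
$$\lceil k\rceil \;=\; k+\sum\{s\in\mathcal S \mid s\text{ is matched in }k\}.$$
We call $f$ *good* if $\vdash\lceil fk\rceil\le f\lceil k\rceil$ holds for all $k$.

Here $k$ plays the part of a substate in the sense of [14]: it need not be a vertex of any chart under consideration. Saturation has three properties.

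**(S1)** $\lceil k\rceil\,N\,k$. Indeed, each added summand is $N$-related to a summand of $k$.

**(S2)** $\vdash\lceil k+k'\rceil=\lceil k\rceil+\lceil k'\rceil$. Also $\vdash k=k'$ implies $\vdash\lceil k\rceil=\lceil k'\rceil$, because by soundness the same summands are matched. So saturation is provably monotone.

**(S3)** If $q$ is a derivative of $e$ and $q\preceq_N k$, then $\vdash q\le\lceil k\rceil$. This follows from Lem. 2.3, (i).

**Lemma 3.5.** *The good expressions include $0$, $1$, and the actions, and they are closed under sums, products, and provable equality. Furthermore:*

*(i) If $h$ is good, then $\vdash\lceil h^*k\rceil\le h\lceil h^*k\rceil+\lceil k\rceil$.*

*(ii) If $f$ is good and $e\preceq_N f$, then $\vdash e\le f$.*

*Proof.* The cases of $0$, $1$, sums, and provable equality follow from (S2) and $\vdash\lceil 0\rceil=0$.

The expression $\lceil ak\rceil$ is a sum of terms $aq$, where $q$ is $k$ or a derivative of $e$ with $q\preceq_N k$. By (S1) and (S3) we have $q\,N\,\lceil k\rceil$ and $\vdash q\le\lceil k\rceil$. So (N) gives $\vdash aq\le a\lceil k\rceil$.

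For good $f$ and $g$ we get $\vdash\lceil fgk\rceil\le f\lceil gk\rceil\le fg\lceil k\rceil$. The second step uses (N), which applies because $\lceil gk\rceil$ and $g\lceil k\rceil$ are both $N$-related to $gk$.

For (i), apply (S2) to $h^*k=h(h^*k)+k$. For (ii), we have $\vdash e\le\lceil f\cdot 1\rceil\le f\lceil 1\rceil=f$. □

**Theorem 3.6.** *For every constraint $N$, the system $\mathsf{Mil}_N$ is sound and complete for $\simeq_N$.*

*Proof.* We show that $h^*$ is good if $h$ is good and guarded. Given $k$, put $z=\lceil h^*k\rceil$ and $z'=h^*(\lceil k\rceil+z)$. Unfolding the star gives
$$\vdash z'=hz'+\lceil k\rceil+z,$$
and so $\vdash z\le z'$. By RSP\*, the expression $h^*(k+h^*k)$ is bisimilar to $h^*k$. Hence $z\,N\,z'$ by (S1). Now Lem. 3.5, (i), and (N) yield
$$\vdash z\le hz+\lceil k\rceil\le hz'+\lceil k\rceil .$$
Therefore $\vdash z'=hz'+\lceil k\rceil$, and RSP\* gives $\vdash z\le z'=h^*\lceil k\rceil$.

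By Lem. 2.3, (ii), every expression is thus good. So $e\preceq_N f$ implies $\vdash e\le f$. As $e$ was arbitrary, $e\simeq_N f$ implies $\vdash e=e+f=f$. Soundness is Lem. 3.3, (iii). □

**Corollary 3.7.** *$\mathsf{Mil}$ becomes complete for similarity by adding $xy\le x(y+z)$, and for ready similarity by adding*
$$x(ay+u)\le x(ay+az+u)\qquad(a\in A).$$
*It becomes complete for $(n{+}1)$-nested similarity by adding (N), with the side condition that $y=y+z$ is derivable in the system for level $n$.*

*Proof.* Only ready similarity needs an argument. The displayed scheme is a case of (N). Conversely, let $I(y)=I(y+z)$. Expand $y$ and $z$ by Lem. 2.3, (i), and add the summands of $z$ to $y$ one at a time. A summand $1$ is already present. For a summand $az'$, the expression $y$ has a summand $ay'$, so the scheme applies. □

## 4. A finite Horn axiomatization of similarity

The rule RSP\* is not a Horn formula, because of its side condition. We now remove that condition for similarity. In this section $N$ is the universal relation.

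**Definition 4.1.** *Weak Kleene algebra* $\mathsf{WKA}$ consists of the equations of $\mathsf{Mil}$, the axiom $xy\le x(y+z)$, and the left and right induction rules
$$xy\le y\;\Rightarrow\;x^*y\le y,\qquad\qquad y(x+1)\le y\;\Rightarrow\;yx^*\le y .$$
It is sound for similarity [11]. The system $\mathsf{WKA}^+$ adds the rule
$$z\le xyz+k\;\wedge\;z\le(x+y)^*k\quad\Rightarrow\quad z\le(xy)^*k .\tag{Split}$$

In $\mathsf{WKA}$ all operations are monotone. Left induction gives $x^*x^*=x^*$, and shows that $x\le y^*$ implies $x^*\le y^*$. From this we obtain
$$(x^*+w)^*=(x+w)^*,\quad (y+w^*x^*)^*=(x+y+w)^*,\quad (x+y)^*=x^*(yx^*)^*.\tag{4.1}$$
For '$\le$' in the last law, note that its right-hand side $r$ satisfies $1\le r$ and $(x+y)r\le r$.

Let $B$ be a finite set of actions, and $D=(\sum B)^*$. Given a set $J$ of expressions, we call a summand $aq$, and the corresponding transition, *inner* if $a\in B$ and $q\in J$. Let $\mathrm{Out}(f,J)$ be the set of all summands that are not inner, of all expressions that are reachable from $f$ by zero or more inner transitions.

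**Lemma 4.2.** *$\mathsf{WKA}$ proves $f\le D\cdot\sum\mathrm{Out}(f,J)$, for all $f$ and $J$.*

*Proof.* We use induction on $f$, and write $O=\sum\mathrm{Out}(f,J)$. The cases of $0$, $1$, and sums are immediate. If $f=a$, then either $O=a\cdot1$, or $a\in B$ and $O=1$.

Let $f=gh$, and put $J'=\{q\mid qh\in J\}$. If $aq\in\mathrm{Out}(g,J')$, then $a(qh)\in\mathrm{Out}(f,J)$. If $1\in\mathrm{Out}(g,J')$, then $\mathrm{Out}(h,J)\subseteq\mathrm{Out}(f,J)$, so $h\le DO$ by induction. Hence
$$gh\le D\,\bigl(\textstyle\sum\mathrm{Out}(g,J')\bigr)\,h\le DDO=DO.$$

Let $f=h^*$, and put $J'=\{q\mid qh^*\in J\}$. Let $K$ be the sum of the members of $\mathrm{Out}(h,J')$ other than $1$. As before, $1+Kh^*\le O$. Put $Y=D(1+Kh^*)$. By induction $h\le D(1+K)\le Y$, and therefore
$$Y(h+1)=D\bigl(h+1+Kh^*(h+1)\bigr)\le DY=Y.$$
Right induction gives $h^*\le Yh^*\le Y\le DO$. □

**Lemma 4.3.** *In $\mathsf{WKA}^+$, which is sound for similarity, the following hold.*

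*(i) $D$ is good.*

*(ii) If $x$, $y$, and $(x+y)^*$ are good, then so is $(xy)^*$.*

*Proof.* We first check that (Split) is sound. If $xy$ is guarded, the first premise implies the conclusion by Lem. 3.3, (ii). Otherwise both $x$ and $y$ terminate. Then $x+y\preceq xy$, and the second premise implies the conclusion.

(i) Given $k$, let $J$ be the set of derivatives $q$ of $e$ with $q\preceq Dk$. Every member of $\mathcal S$ that is matched in $Dk$ is inner or matched in $k$. So for $q\in J$, all members of $\mathrm{Out}(q,J)$ are matched in $k$, and Lem. 4.2 gives $q\le D\lceil k\rceil$. It follows that every inner summand is provably below $D\lceil k\rceil$. So are $Dk$ and the summands matched in $k$.

(ii) Put $z=\lceil(xy)^*k\rceil$. Lem. 3.5 gives $z\le xyz+\lceil k\rceil$. By (S2) and goodness of $(x+y)^*$, also $z\le\lceil(x+y)^*k\rceil\le(x+y)^*\lceil k\rceil$. Now apply (Split). □

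**Theorem 4.4.** *The finite Horn theory $\mathsf{WKA}^+$ is sound and complete for similarity of star expressions.*

*Proof.* By Lem. 3.5 it suffices to show that $(h_1+\dots+h_m)^*$ is good for every list $h_1,\dots,h_m$. We use induction on the sum of the sizes of the $h_i$.

If all $h_i$ are actions, Lem. 4.3, (i), applies. An entry $0$ or $1$ can be deleted. An entry $x+y$ can be replaced by $x,y$, and an entry $x^*$ by $x$. These steps preserve provable equality and decrease the size.

There remains an entry $xy$. Let $w$ be the sum of the other entries. By induction and Lem. 3.5, the expressions $x$, $y$, $x^*$, $w^*$, and $(x+y+w)^*$ are good. Using (4.1), the following are then good in turn:

- $(y\cdot w^*x^*)^*$, by Lem. 4.3, (ii);
- $(x+yw^*)^*$, which equals $x^*(yw^*x^*)^*$;
- $(x\cdot yw^*)^*$, by Lem. 4.3, (ii);
- $(xy+w)^*$, which equals $w^*(xyw^*)^*$. □

## 5. Counterexample

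We now turn to decorated traces. We fix $n\ge1$ and a prime $p>n$. The symbol $\equiv$ denotes congruence modulo $p$.

**Example 5.1.** Take distinct actions $a,a',b,c,d_1,\dots,d_p$. For $1\le i\le p$ define
$$r_{i,0}=1,\qquad r_{i,m+1}=b\,r_{i,m}+c\,d_i,\qquad \ell_i=(b\,r_{i,p-1})^*\,c\,a,$$
and put $s_{i,m}=r_{i,m}\,\ell_i$ for $0\le m<p$. We read the second index of $s_{i,m}$ modulo $p$.

The chart of $\ell_i$ is deterministic. Up to bisimilarity it consists of a cycle $s_{i,m}\xrightarrow{b}s_{i,m-1}$, an exit $ca$ at $s_{i,0}$, and a path $cd_i$ back to $s_{i,0}$ from every other vertex of the cycle. Hence:
$$s_{i,m}\text{ has the trace }b^lca\text{ iff }l\equiv m,\text{ and the trace }b^lcd_i\text{ iff }l\not\equiv m.\tag{5.1}$$
Finally, let
$$t_0=b^*\,c(a+a'),\qquad t_1=b^*\bigl(c(a+a')+ca\bigr),$$
$$G=b\,t_0+\sum_{i=1}^p b\,s_{i,i-1},\qquad G'=G+b\,t_1 .$$

**Lemma 5.2.** *$G$ and $G'$ have the same ready traces and the same possible futures.*

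*Proof.* Only paths through $t_1$ need to be matched in $G$. The expressions $t_0$ and $t_1$ have the same traces, and all vertices reached by $b^M$ with $M\ge1$ have ready set $\{b,c\}$. A path through $t_1$ that avoids the alternative $ca$ is therefore matched through $t_0$. A path that takes this alternative after $b^M$ is matched through $s_{i,i-1}$, where $i\equiv M$. □

To analyze all expressions that are equivalent to $G$, we need the single-exit property in a form that is compatible with substitution. Position automata [18] provide it.

**Definition 5.3.** The *position chart* of $g$ has as vertices a start vertex and the *positions* of $g$, that is, its occurrences of actions. First and last positions are defined as usual, with $\downarrow$ as the empty-word property. The transitions lead:

- from the start vertex to the first positions of $g$;
- from the last positions of $e$ to the first positions of $f$, for each subexpression $ef$;
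- from the last to the first positions of $h$, for each subexpression $h^*$.

A transition is labeled by the action at its target. The last positions of $g$ terminate, and the start vertex terminates if $g{\downarrow}$. The position chart is bisimilar to the chart of $g$.

A *run* is a path from the start vertex, and a *loop* is an occurrence of a subexpression $h^*$. For every occurrence of a subexpression $h$ in $g$, the definition gives the following.

**(P1)** A transition to a position of $h$ that does not belong to the position chart of $h$ leads to a first position of $h$. Its source has transitions to all first positions of $h$. If a run labeled $u$ ends in such a source, we say that $h$ *is entered after* $u$.

**(P2)** A position of $h$ that terminates in $g$, or has a transition that does not belong to the position chart of $h$, is a last position of $h$. All last positions of $h$ have the same successors outside $h$.

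**(P3)** Every cycle lies within a loop, since transitions that do not stem from stars go from left to right.

The common successors in (P2) correspond to the substate that is made explicit in [14].

We call $g$ *admissible* if $g\simeq_F G$.

**Lemma 5.4.** *The position chart of an admissible $g$ has the following properties.*

*(i) Every vertex reached by $b^M$ with $M\ge1$ has a $c$-transition.*

*(ii) Every trace outside $b^*$ begins with $b^Mc$ for some $M\ge1$. The next letter, if any, is $a$, $a'$, or $d_i$ with $i\not\equiv M$. No action follows $b^Mca$ or $b^Mca'$.*

*(iii) Every vertex reached by a word containing $d_i$ is bisimilar to a derivative of $\ell_i$.*

*(iv) From every reachable vertex, a terminating vertex is reachable.*

*Proof.* The expressions $g$ and $G$ have the same traces, which gives (ii). Moreover, the ready set of a vertex reached by $w$ in $g$ contains the ready set of some vertex reached by $w$ in $G$. This gives (i).

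A trace $w$ containing $d_i$ reaches only one vertex of $G$, up to bisimilarity. So all vertices of $g$ reached by $w$ have exactly the ready set of that vertex. The same holds for all extensions of $w$, which gives (iii).

For (iv), a vertex reached by $b^Mc$ offers $a$ or some $d_i$, and a vertex reached by $b^Mca$ or $b^Mca'$ terminates. The start vertex offers $b$. The remaining cases follow from (i) and (iii). □

We call an expression *pure* if $b$ is the only action that occurs in its traces.

**Lemma 5.5.** *Let $h$ be a subexpression of an admissible $g$. Suppose that $h$ is entered after a word in $b^*$, and that every last position of $h$ has a $b$-transition in $g$.*

*(i) If $h$ is pure, then every position that is reachable in $h$ is a last position of $h$.*

*(ii) Otherwise $h$ has a terminating trace that begins with $b^lcd_i$, for some $l$ and $i$.*

*Proof.* (i) Such a position has a $c$-transition in $g$ by Lem. 5.4, (i). This transition does not belong to $h$, so (P2) applies.

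(ii) By Lem. 5.4, (ii), $h$ has a run labeled $b^lc$. By Lem. 5.4, (iv), and (P2), the run extends within $h$, by some word $w$, to a last position. So $g$ has a trace $b^Mcwb$. By Lem. 5.4, (ii), the word $w$ begins with some $d_i$. □

**Definition 5.6.** A run is *marked* if it has a label $b^Mc$ and ends in a vertex whose ready set is contained in $\{a\}$. An admissible expression is *tight* if some marked run visits a pure loop.

The expression $G'$ is tight, because of the loop in $t_1$. The expression $G$ is not: its only pure loop is in $t_0$, and no marked run passes through $t_0$. We will show that derivations preserve tightness.

**Lemma 5.7.** *Let $g$ be admissible, and let $\lambda=h^*$ be a loop that is visited by a run with label in $b^*$.*

*(i) If $\lambda$ is pure, then no position of $\lambda$ is reached by a word containing some $d_i$. Also, any number of consecutive steps within $\lambda$ can be inserted into a marked run that visits $\lambda$, such that the result is marked.*

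*(ii) If $\lambda$ is not pure, then $h$ has a terminating trace that begins with some $b^lcd_i$. Every marked run labeled $b^Mc$ that visits $\lambda$ within its first $M$ steps satisfies $M\equiv i$.*

*Proof.* The given run enters $h$ at a first position $q_1$ labeled $b$. Every last position of $h$ has a transition to $q_1$, so Lem. 5.5 applies to $h$.

(i) All reachable positions of $h$ are last. Hence all of them, including $q_1$, have a $b$-transition to $q_1$. Suppose that one of them is reached by a word containing $d_i$. Then so is $q_1$, which is therefore bisimilar to some $s_{i,m}$. The self-loop at $q_1$ makes $s_{i,m}$ bisimilar to $s_{i,m-1}$, contradicting (5.1).

For the second claim, insert visits to $q_1$ just before the marked run leaves $\lambda$ for the last time. By (P2) it can then continue as before.

(ii) The first claim is Lem. 5.5, (ii). Suppose that the marked run is at a position $q$ of $\lambda$ after $m\le M$ steps. By first passing through $h$ once along the trace just found, we can also reach $q$ by a word containing $d_i$. As $q$ offers $c$, it is bisimilar to some $s_{i,r}$.

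By Lem. 5.4, (iv), the marked run can be extended by $a$. So $q$ has the trace $b^{M-m}ca$. By (5.1), $g$ then has the traces $b^{M'}cd_i$ for all $M'\ge m$ with $M'\not\equiv M$. Lem. 5.4, (ii), forces $M\equiv i$. □

We transfer runs between expressions by *coloring*. To color some positions labeled $b$ means to relabel them with an action $\hat b$ that occurs in none of the expressions at hand.

**(Col)** If colored versions of $g$ and $g'$ are failure equivalent, then for every marked run of $g$ there is a marked run of $g'$ of the same length that is colored at the same steps.

Indeed, a marked run with colored label $wc$ exists exactly if $(wc,(A\cup\{\checkmark\})\setminus\{a\})$ is a failure.

**Lemma 5.8.** *Let $e\simeq_F f$, and let $C$ be a context with one hole such that $C[e]$ is tight but $C[f]$ is not. Then a marked run of $C[e]$ visits a pure loop within $e$, and the hole of $C$ is not below a star.*

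*Proof.* Let a marked run of $C[e]$ visit the pure loop $\lambda$.

Suppose that $\lambda$ is disjoint from the hole. Color all $b$-positions of $\lambda$. By Lem. 2.6 and (Col), a marked run of $C[f]$ visits $\lambda$, a contradiction.

Suppose that $\lambda=E[e]$ stems from a star of $C$ above the hole. Then $E[f]\simeq_F E[e]$ is also a pure loop. Coloring all $b$-positions of both loops gives the same contradiction.

So $\lambda$ lies within $e$. A star of $C$ above the hole would give a loop that is visited by the run and, by the previous case, is not pure. By Lem. 5.7, (ii), a position of $\lambda$ could then be reached by a word containing some $d_i$. This contradicts Lem. 5.7, (i). □

Define $e\approx f$ to mean that $e\simeq_F f$ and that, for every one-hole context $C$, the expression $C[e]$ is tight if and only if $C[f]$ is. By Lem. 2.6 this is a congruence.

**Lemma 5.9.** *Let $u=v$ be a scheme that is sound for $\simeq_F$ and has at most $n$ stars on each side. Then $u\sigma\approx v\sigma$ for each of its instances.*

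*Proof.* By symmetry, suppose that $C[u\sigma]$ is tight and $C[v\sigma]$ is not. By Lem. 5.8, a marked run visits a pure loop $\lambda$ within $u\sigma$, and the hole is not below a star. Coloring positions in the values of $\sigma$ produces another instance of the scheme, so (Col) applies to all such colorings.

Suppose first that $\lambda$ lies within an occurrence of some value $\sigma(x)$. Color this loop in $\sigma(x)$. By (Col), a marked run of $C[v\sigma]$ visits a copy of $\lambda$, a contradiction.

Otherwise $\lambda$ stems from a star of $u$. Color all $b$-positions of all pure values $\sigma(x)$. A position that is reachable in $\lambda$ belongs to a pure value, because $\lambda$ is pure. So all these positions are colored.

By Lem. 5.7, (i), and (Col), there is $M_0$ such that, for every $m$, the expression $C[v\sigma]$ has a marked run labeled $b^{M_0+m}c$ with $m$ consecutive colored steps. For large $m$ this run repeats a colored position, which by (P3) lies in a loop $\lambda_m$ within $v\sigma$.

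The loop $\lambda_m$ is not pure, as $C[v\sigma]$ is not tight. So it does not lie within a value $\sigma(x)$: that value would contain a colored position, and hence it and its reachable loops would be pure. Thus $\lambda_m$ stems from one of the at most $n$ stars of $v$. By Lem. 5.7, (ii), each of these stars can serve only one residue of $m$ modulo $p$. This contradicts $n<p$. □

**Lemma 5.10.** *The congruence $\approx$ is closed under $\mathrm{USP}_n$.*

*Proof.* Suppose that the premises in Def. 2.4 hold up to $\approx$. Then $e_i\simeq_F f_i$ for all $i$, by Lem. 2.6.

Unfold the first unknown of the system to depth $n$. This gives a context $U$ with one hole for each sequence $1=i_0,i_1,\dots,i_n$. Filling each hole with the corresponding $e_{i_n}$ gives an expression that is $\approx e_1$, and filling each with $f_{i_n}$ gives one that is $\approx f_1$.

Suppose that $e_1\not\approx f_1$, as witnessed by a context $C_0$. Exchange the fillings in $C_0[U]$ one at a time. At some hole, say that of $i_0,\dots,i_n=j$, tightness changes. Let $C$ be the whole context of this hole at that moment. By symmetry we may assume that $C[e_j]$ is tight and $C[f_j]$ is not. By Lem. 5.8, a marked run visits a pure loop $\lambda$ within $e_j$, and the hole is not below a star.

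Write $h_t=h_{i_{t-1}i_t}$. These factors are guarded. So before it enters $e_j$, the run passes through $h_1,\dots,h_n$ by $b$-steps, and it leaves each of them by a $b$-step. Hence Lem. 5.5 applies to each $h_t$. If some $h_t$ were not pure, a position of $\lambda$ could be reached by a word containing some $d_i$, against Lem. 5.7, (i). So each $h_t$ is pure, and by Lem. 5.5, (i), it has the terminating trace $b$.

Two of the indices $i_0,\dots,i_n$ coincide, say at distance $\delta$, where $0<\delta\le n<p$. Repeating this cycle in the system shows that $b^{n+m\delta}\tau$ is a trace of $e_1$, for every $m\ge0$ and every trace $\tau$ of $e_j$. The filled context $U$ has the same traces as $e_1$, and is entered after a word in $b^*$. As $p$ is prime, $G$ therefore has traces $b^M\tau$ with $M$ in every residue class. By Lem. 5.4, (ii), neither $e_j$ nor $f_j$ has a trace of the form $b^lcd_i$.

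Now color all $b$-positions of $e_j$ and $f_j$ at this hole. By Lem. 5.7, (i), and (Col), the expression $C[f_j]$ has marked runs with arbitrarily many colored steps. By (P3), one of them visits a loop within $f_j$ by a $b$-step. If this loop were not pure, Lem. 5.7, (ii), would give $f_j$ a trace $b^lcd_i$. So it is pure and $C[f_j]$ is tight, a contradiction. □

**Theorem 5.11.** *Let $\sim$ be failure, readiness, failure-trace, ready-trace, or possible-futures equivalence, and let $n\ge1$. Consider equational logic with $\mathrm{USP}_n$ and all schemes that are sound for $\sim$ and have at most $n$ stars on each side. This system is incomplete for $\sim$. In particular, no extension of $\mathsf{Mil}$ by finitely many sound schemes is complete for $\sim$.*

*Proof.* By Lem. 5.2 we have $G\sim G'$. Every scheme that is sound for $\sim$ is sound for $\simeq_F$. So by Lem. 5.9 and Lem. 5.10, every derivable equation belongs to $\approx$. But $G'$ is tight and $G$ is not. □

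After factors $1$ are deleted, $G$ and $G'$ can be written with binary iteration, and without $0$ and $1$. Since variables may range over such terms, the theorem also applies to the language of [6].

**The origin of the counterexample.** Ready-trace semantics satisfies $by+bz=b(y+z)$ if $I(y)=I(z)$. After expanding $y$ and $z$, each such equation is an instance of a sound star-free scheme. Put
$$Q_m=t_0+\sum_{i=1}^p s_{i,i-1-m}\qquad(m \text{ modulo } p).$$
Merging the $b$-transitions proves $G=bQ_0$, $\;G'=b(Q_0+t_1)$, and $Q_m=bQ_{m+1}+k_m$. Here $k_m$ is the sum of $c(a+a')$, $ca$, and the terms $cd_i\ell_i$ for $i\not\equiv m+1$.

This determinized system is a cycle with $p$ different exits, and the expressions $Q_m+t_1$ solve it as well. So $\mathrm{USP}_p$ and sound schemes with at most one star per side do prove $G=G'$. For the four semantics from ready traces to failures, the hypothesis $n<p$ is therefore sharp.

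## 6. Conclusion, and outlook

Milner's rule is enough for language equivalence, for bisimilarity, and, by Thm. 3.6, for the simulation semantics. By Thm. 5.11 it is not enough for the five decorated-trace semantics, although these lie between bisimilarity and language equivalence. Their laws can merge loops into a cycle with many exits, but cannot split such a cycle into loops with one exit each. For similarity, Thm. 4.4 removes the side condition as well, and answers **(H)** positively.

We have not treated traces, completed traces, or possible worlds, nor the independence of the rules of $\mathsf{WKA}^+$. Also, Thm. 5.11 concerns axiom schemes and unique-solution rules only. It leaves open whether failure equivalence has a finite axiomatization by conditional rules of another form.
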